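\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\intE}{\operatorname{int}(\mathbf{E})}

\begin{document}
\title{Markov bridges: a short proof of the SDE representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a diffusion with diffusion matrix $a$ and transition density $p$.
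\c{C}etin and Danilova showed that adding the drift
$a\nabla\log p(T-t,\cdot,z)$ produces a stochastic differential equation whose
solution arrives at $z$ at time $T$, provided that either $p$ or its potential
densities obey a suitable bound. We give a short proof that covers both cases at
once. Their tightness and Laplace transform arguments are replaced by a count of
upcrossings, integrated over the length of the bridge. The only bound needed is
one on $\int_0^Tp(t,\cdot,z)\,dt$ over each small sphere centred at $z$, and
several of the original hypotheses become unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to explain why a diffusion that is steered towards a point $z$ by its
own transition density does arrive at $z$. The model case is Brownian motion, for
which the steered process solves
\[
X_t=x+\int_0^t\frac{z-X_s}{T-s}\,ds+B_t,\qquad t<T.
\]
This equation is linear, and the convergence of $X_t$ to $z$ can be read off its
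explicit solution. For a diffusion with drift $b$, diffusion matrix
$a=\sigma\sigma^*$ and transition density $p$, the corresponding equation is
\begin{equation}\label{e:sde}
X_t=x+\int_0^t\Big\{b(X_s)+a(X_s)\frac{\nabla h(s,X_s)}{h(s,X_s)}\Big\}ds
+\int_0^t\sigma(X_s)\,dB_s,
\end{equation}
where $h(t,y)=p(T-t,y,z)$. A change of measure solves \eqref{e:sde} on $[0,T)$.
The difficulty is to show that the solution converges as $t\uparrow T$, and to do
so for a prescribed $z$ rather than for almost every $z$.

Fitzsimmons, Pitman and Yor \cite{FPY} obtain this limit by reversing time, which
requires a dual process. Chaumont and Uribe Bravo \cite{CU} construct bridges of
Feller processes with continuous densities as weak limits. For uniformly elliptic
diffusions with Lipschitz coefficients Gaussian estimates are available, and
Ishitani \cite{Ish} has recently used them to treat bridges confined to moving
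domains. The theorem of \c{C}etin and Danilova \cite[Theorem 2.2]{CD} (see also
their monograph \cite{CDbook}) needs neither duality nor ellipticity, and we know
of no proof other than theirs in this generality. They show that a family of
approximating laws is tight by estimating the modulus of continuity near $T$.
Their two alternative hypotheses call for separate arguments. The harder one uses
a double Laplace transform to obtain the estimate for almost every terminal time,
and then further assumptions on $p$ to reach the given time $T$.

We argue instead that a path which converges to $z$ along a sequence of times,
but fails to converge, must cross some annulus around $z$ infinitely often. The
time $\tau_n$ of the $n$th outward crossing does not depend on the length of the
bridge, so we can integrate over the length. The integrated mass of the paths
with $n$ crossings is at most a constant times $P^y(\tau_n<T)$, where $P^y$ is
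the law of the \emph{unconditioned} diffusion. This tends to zero simply because
the diffusion is continuous. The argument applies to every starting point $y$,
so the Markov property turns almost every length into every length.

Two ingredients come from \cite{CD}: the optional stopping identity
\eqref{e:stop}, and the plan of treating almost every terminal time first. What
we add is their application to crossing times, and to all starting points at
once. Proving convergence by counting upcrossings is Doob's method, and removing
a null set by applying an absolutely continuous kernel is a familiar device of
potential theory \cite{BG}. On $[0,T)$ we use the customary localised Girsanov
argument, as in \cite[Chapter 7]{LS}, \cite[Chapter III]{JS} and \cite{CFY}. No
result of \cite{CD} is used in the proofs.

Section \ref{s:main} states the theorem and compares it with the original. It
also fixes the meaning of \eqref{e:sde} for paths that visit points where
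$\nabla h$ is undefined, which matters for uniqueness (Remark \ref{r:bdry}).
Section \ref{s:before} solves the equation on $[0,T)$, and Section \ref{s:strong}
contains the crossing argument. The textbook facts that we quote are stated as
(F1)--(F5) in the Appendix.

\section{Main results and examples}\label{s:main}

Fix $T\in(0,\infty)$ and let $\bfT$ be $[0,T]$ or $[0,\infty)$. The state space
$\bfE\subset\bbR^d$ is a product of $d$ factors, each of which is $\bbR$ or a
half-line $[l_i,\infty)$. On $\Omega=C(\bfT,\bfE)$ we write $X$ for the
coordinate process, $\cB_s=\sigma(X_u;u\le s)$ for its filtration and $\theta_s$
for the shifts. The same symbols are used on the spaces $C([0,t),\bfE)$, and the
various copies of $\cB_s$, $s<t$, are identified.

Let $b:\bfE\to\bbR^d$ and $\sigma:\bfE\to\bbR^{d\times d}$ be Borel, and put
\[
a=\sigma\sigma^*,\qquad
A=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_ib_i\partial_i .
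\]
The following two assumptions are in force throughout.

\begin{assumption}\label{a:mp}
The matrix $a$ is locally bounded, and the $b_i$ are all locally bounded above or
all locally bounded below. For each initial time $s$ and point $y\in\bfE$ there
is exactly one law $P^{s,y}$ on $\Omega$ under which $X=y$ on $[0,s]$ and
$f(X_t)-\int_s^tAf(X_u)\,du$, $t\ge s$, is a local martingale for every
$f\in C^\infty(\bfE)$. We write $P^y=P^{0,y}$.
\end{assumption}

\begin{assumption}\label{a:den}
There are a $\sigma$-finite measure $m$ on $\bfE$ and a finite Borel function
$p\ge0$ such that $P^y(X_t\in dw)=p(t,y,w)\,m(dw)$ for $0<t\le T$, and
\begin{equation}\label{e:ck}
p(t,y,w)=\int_{\bfE}p(s,y,v)\,p(t-s,v,w)\,m(dv)
\end{equation}
for all $0<s<t\le T$ and $y,w\in\bfE$.
\end{assumption}

\begin{theorem}\label{t:main}
Fix $x,z\in\bfE$ with $p(T,x,z)>0$, and let $h(t,y)=p(T-t,y,z)$. Suppose that
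\begin{enumerate}
\item for every $r>0$,
\[
\lim_{t\downarrow0}\int_{\|y-z\|\ge r}p(T-t,x,y)\,p(t,y,z)\,m(dy)=0;
\]
\item for every sufficiently small $r>0$,
\[
C_r:=\sup_{y\in\bfE,\ \|y-z\|=r}\ \int_0^Tp(t,y,z)\,dt<\infty;
\]
\item for $D=\bfE$ or for $D=\intE$, we have $h\in C^{1,2}([0,T)\times D)$ and
$P^x(X_t\in D)=1$ for each $t\in[0,T)$.
\end{enumerate}
Then \eqref{e:sde} has a weak solution on $[0,T]$ in the sense of Definition
\ref{d:sol} below, and it is unique in law. Its law $Q$ satisfies $Q(X_T=z)=1$
and
\begin{equation}\label{e:pos}
Q\Big(\inf_{s\le t}h(s,X_s)>0\Big)=1,\qquad t<T.
\end{equation}
Under $Q$ the process $X$ is Markov, with transition function
\begin{equation}\label{e:tf}
P^h_{s,t}(y,dw)=\frac{p(t-s,y,w)\,p(T-t,w,z)}{p(T-s,y,z)}\,m(dw)
\end{equation}
for $s<t<T$ and $h(s,y)>0$.
\end{theorem}

The ratio $\nabla h/h$ is defined on the relatively open set
\[
U=\{(t,y)\in[0,T)\times D:\ h(t,y)>0\}.
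\]
Let $g$ be the column vector $\nabla h/h$ on $U$, and set $g=0$ off $U$. Any
other Borel extension would serve equally well.

\begin{definition}\label{d:sol}
A \emph{weak solution} of \eqref{e:sde} on $[0,T)$ or on $[0,T]$ consists of a
continuous adapted $\bfE$-valued process $X$ and a Brownian motion $B$, on some
filtered probability space, that satisfy \eqref{e:sde} with $g$ in place of
$\nabla h/h$. At $t=T$ the drift integral means its limit as $t\uparrow T$.

We speak of the \emph{boundary case} if $D=\intE$ and the diffusion reaches
$\partial\bfE$ before $T$ with positive $P^x$-probability. Its paths then pass
through points where $\nabla h$ need not exist. In this case, and only in this
case, a solution is also required to satisfy
\begin{equation}\label{e:energy}
\Lambda_t:=\int_0^t\|\sigma^*(X_s)g(s,X_s)\|^2\,ds<\infty
\quad\text{a.s.},\qquad t<T.
\end{equation}
\end{definition}

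\begin{remark}\label{r:compare}
The hypotheses of \cite[Theorem 2.2]{CD} imply ours. They include Assumptions
\ref{a:mp} and \ref{a:den}, $p(T,x,z)>0$, conditions (1) and (3), and one of the
bounds
\[
\sup_{\|y-z\|\ge r,\ t\le T}p(t,y,z)<\infty,
\qquad\qquad
\sup_{\alpha>0,\ y\in K}\alpha u^\alpha(y,z)<\infty .
\]
Here $r>0$ is arbitrary, $K\subset\bfE\setminus\{z\}$ is an arbitrary compact
set, and $u^\alpha(y,z)=\int_0^\infty e^{-\alpha t}p(t,y,z)\,dt$. The first bound
gives (2) by integration. The second gives (2) with $\alpha=1$ alone, because
$\int_0^Tp(t,y,z)\,dt\le e^Tu^1(y,z)$.

The following hypotheses of \cite{CD} are not needed: weak continuity of
$y\mapsto P^y$; $m(\{z\})=0$; finiteness of $u^\alpha(x,z)$; continuity or
positivity of $p(\cdot,x,\cdot)$; and, for uniqueness, positivity of $h$.
\end{remark}

\begin{remark}\label{r:bdry}
Outside the boundary case, uniqueness is proved with no side condition. In the
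boundary case \cite{CD} does not say how the equation is to be read. Its
uniqueness argument removes the drift $ag$ by Girsanov's theorem, and
\eqref{e:energy} is the condition under which that change of measure is defined.
This is why we adopt it. If $h>0$, as \cite{CD} assumes for uniqueness, then
\eqref{e:energy} holds for every continuous process along which $\nabla h/h$ is
defined at all times before $T$. We make no claim about processes that, in the
boundary case, violate \eqref{e:energy}.
\end{remark}

\begin{example}
Consider a regular diffusion on $(l,\infty)$ with inaccessible endpoints and
speed measure $m$, and let $x,z\in(l,\infty)$. Then $p$ is positive, symmetric
and continuous, and $u^1$ is finite \cite{McK}. A small sphere consists of two
points, so (2) holds. By symmetry, the integral in (1) taken over $|y-z|<r$
instead of $|y-z|\ge r$ equals
\[
E^z\big[\chf_{[|X_t-z|<r]}\,p(T-t,x,X_t)\big].
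\]
By Fatou's lemma its lower limit is at least $p(T,x,z)$, which by \eqref{e:ck} is
the integral over the whole space. This gives (1). The uniform estimate of
$\alpha u^\alpha$ in \cite[Proposition 4.1]{CD} is thus not required here.
\end{example}

\section{Conditioning before the terminal time}\label{s:before}

We shall need bridges to $z$ of every length $t\in(0,T]$ and from every point
$y\in\bfE$, and it is convenient not to normalise them. Let $(\cF_s)$ be the
usual augmentation of $(\cB_s)$ under $P^y$. If $\tau$ is a stopping time and
$s<t$, the strong Markov property (F2) and \eqref{e:ck} give
\begin{equation}\label{e:mart}
E^y\big[p(t-s,X_s,z)\,\big|\,\cF_\tau\big]=p(t-\tau,X_\tau,z)
\qquad\text{on }[\tau\le s].
\end{equation}
In particular $p(t-s,X_s,z)$, $s<t$, is a martingale. By (F1) there is a measure
$Q^y_t$ on $C([0,t),\bfE)$, of total mass $p(t,y,z)$, such that
\begin{equation}\label{e:def}
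Q^y_t(F)=E^y\big[\chf_F\,p(t-s,X_s,z)\big],\qquad F\in\cB_s,\ s<t.
\end{equation}
Our candidate for the law of the bridge is $Q=Q^x_T/p(T,x,z)$.

\begin{lemma}\label{l:id}
For every $(\cB_s)$-stopping time $\tau$,
\begin{equation}\label{e:stop}
Q^y_t(\tau<t)=E^y\big[\chf_{[\tau<t]}\,p(t-\tau,X_\tau,z)\big].
\end{equation}
For $s<T$, $F\in\cB_s$ and every Borel set $\Gamma\subset C([0,T-s),\bfE)$,
\begin{equation}\label{e:markov}
Q^x_T(F\cap\theta_s^{-1}\Gamma)=E^x\big[\chf_F\,Q^{X_s}_{T-s}(\Gamma)\big].
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:stop}, take $F=[\tau\le s]$ in \eqref{e:def}, apply \eqref{e:mart}
and let $s\uparrow t$. If $\Gamma\in\cB_u$ with $u<T-s$, then \eqref{e:markov}
follows from \eqref{e:def} and the Markov property of $P^x$ at time $s$. The
monotone class theorem extends it to all $\Gamma$.
\end{proof}

\begin{proposition}\label{p:sde}
Under condition (3), $Q$ satisfies \eqref{e:pos} and is the unique law of a weak
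solution of \eqref{e:sde} on $[0,T)$.
\end{proposition}

\begin{proof}
We omit the arguments $(s,X_s)$ from integrands, and write
\[
N=X-x-\int_0^\cdot b\,ds,\qquad N'=X-x-\int_0^\cdot(b+ag)\,ds .
\]

\emph{Existence.} Fix $t<T$ and work on $[0,t]$ under $P^x$. By (F3), $N$ is a
continuous local martingale with covariation $\int a\,ds$. The density process
$Z_s=h(s,X_s)/h(0,x)$ of $Q$ is a c\`adl\`ag martingale. This is clear if
$D=\bfE$, and follows from \eqref{e:mart} and (F4) in general. On the open set of
times $\{s:X_s\in D\}$, It\^o's formula, applied to $h$ multiplied by smooth
cut-off functions, gives
\[
d[N,Z]_s=\frac{a\nabla h}{h(0,x)}\,ds,\qquad
d[Z]_s=\frac{\|\sigma^*\nabla h\|^2}{h(0,x)^2}\,ds .
\]
The remaining times form a Lebesgue null set, by (3) and Fubini's theorem. The
measure $d[N,Z]$ does not charge this set, by the Kunita--Watanabe inequality.

Now apply Girsanov's theorem (F5). It gives \eqref{e:pos}, and shows that
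$N-\int Z_-^{-1}\,d[N,Z]=N'$ is a continuous $Q$-local martingale with
covariation $\int a\,ds$. Moreover, $\Lambda_t\le\int_0^tZ^{-2}\,d[Z]<\infty$,
$Q$-a.s. Since $t<T$ is arbitrary, (F3) provides a Brownian motion $B$ with
$N'=\int\sigma\,dB$ on $[0,T)$. This is \eqref{e:sde}.

\emph{Uniqueness.} Let $Q'$ be the law of any weak solution, so that $N'$ is a
continuous $Q'$-local martingale with covariation $\int a\,ds$. We localise as
follows. Outside the boundary case, choose relatively open sets $U_n\uparrow U$
that contain $(0,x)$ and have compact closure in $U$, and let $\rho_n$ be the
exit time of $(s,X_s)$ from $U_n$. In the boundary case, choose $t_n<T$ with
$t_n\uparrow T$, and let $\rho_n=t_n\wedge\inf\{s:\Lambda_s=n\}$. In both cases
$\rho_n$ is a $(\cB_s)$-stopping time bounded by a constant smaller than $T$, and
$\Lambda_{\rho_n}$ is a.s.\ bounded under the law of any solution. Also
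\begin{equation}\label{e:rho}
Q(\rho_n>t)\to1,\qquad t<T.
\end{equation}
In the first case this holds because, by \eqref{e:pos}, the graph of $X$ over
$[0,t]$ is $Q$-a.s.\ a compact subset of $U$. In the second it holds because
$\Lambda_t<\infty$, $Q$-a.s.

Write $\rho=\rho_n$. As $\Lambda_\rho$ is bounded,
$L=\exp(-\int_0^\rho g\cdot dN'-\frac12\Lambda_\rho)$ has $Q'$-mean one. Under
the equivalent law $L\cdot Q'$, the process $N_{\cdot\wedge\rho}$ is a local
martingale with covariation $\int_0^{\cdot\wedge\rho}a\,ds$, by (F5). Hence
$L\cdot Q'=P^x$ on $\cB_\rho$, by (F2). Expressing $1/L$ in terms of $N$, we get
\[
Q'=\exp\Big(\int_0^\rho g\cdot dN-\frac12\Lambda_\rho\Big)\cdot P^x
\qquad\text{on }\cB_\rho .
\]
The right-hand side is the same for all solutions, so $Q'=Q$ on $\cB_{\rho_n}$.
For $F\in\cB_t$ with $t<T$, \eqref{e:rho} now gives
\[
Q'(F)\ge Q'(F\cap[\rho_n>t])=Q(F\cap[\rho_n>t])\to Q(F).
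\]
The same applies to the complement of $F$, and therefore $Q'=Q$.
\end{proof}

\section{Strong conditioning}\label{s:strong}

It remains to show that the solution reaches $z$. The next proposition takes the
place of the whole tightness argument of \cite{CD}. Its proof makes no use of the
differential equation.

\begin{proposition}\label{p:pin}
Under conditions (1) and (2), $Q(\lim_{t\uparrow T}X_t=z)=1$.
\end{proposition}

\begin{proof}
Fix $r>0$ with $C_r<\infty$. Put $\tau_0=0$ and, for $n\ge1$,
\begin{align*}
\eta_n&=\inf\{s\ge\tau_{n-1}:\|X_s-z\|\le r/2\},\\
\tau_n&=\inf\{s\ge\eta_n:\|X_s-z\|\ge r\}.
\end{align*}
Thus $\tau_n$ is the $(\cB_s)$-stopping time at which $\|X-z\|$ completes its
$n$th upcrossing of $[r/2,r]$, and $\|X_{\tau_n}-z\|=r$ when $\tau_n$ is finite.
Let $I_t=\bigcap_n[\tau_n<t]$ be the set of paths in $C([0,t),\bfE)$ with
infinitely many upcrossings. By \eqref{e:stop},
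\[
\varphi(t,y):=Q^y_t(I_t)
=\inf_{n\ge1}E^y\big[\chf_{[\tau_n<t]}\,p(t-\tau_n,X_{\tau_n},z)\big],
\]
which shows in particular that $\varphi$ is Borel.

Integrate over the length $t$. For every $y\in\bfE$ and $n\ge1$,
\begin{align*}
\int_0^T\varphi(t,y)\,dt
&\le E^y\Big[\chf_{[\tau_n<T]}\int_{\tau_n}^Tp(t-\tau_n,X_{\tau_n},z)\,dt\Big]\\
&\le C_r\,P^y(\tau_n<T).
\end{align*}
A continuous path makes only finitely many upcrossings on a compact interval, so
$P^y(\tau_n<T)\to0$. Hence the integral on the left vanishes for every $y$. By
Tonelli's theorem, there is a $t\in(0,T)$ such that $\varphi(t,y)=0$ for
$m$-a.e.\ $y$.

For the same reason, deleting the part of a path over $[0,T-t]$ does not affect
whether it has infinitely many upcrossings. That is,
$I_T=\theta_{T-t}^{-1}I_t$. By \eqref{e:markov},
\[
Q^x_T(I_T)=E^x\big[\varphi(t,X_{T-t})\big]
=\int_{\bfE}p(T-t,x,y)\,\varphi(t,y)\,m(dy)=0.
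\]

Finally, the integral in condition (1) equals $Q^x_T(\|X_{T-t}-z\|\ge r)$. So (1)
says that $X_s\to z$ in $Q$-probability as $s\uparrow T$. Passing to a
subsequence, we see that $\liminf_{s\uparrow T}\|X_s-z\|=0$, $Q$-a.s. As there
are only finitely many upcrossings of $[r/2,r]$, it follows that
$\limsup_{s\uparrow T}\|X_s-z\|\le r$, $Q$-a.s. Let $r$ decrease to $0$ along a
sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the solution $(X,B)$ on $[0,T)$ given by Proposition \ref{p:sde}, extend $B$
to $T$ by continuity, and set $X_T=z$. By Proposition \ref{p:pin}, $X$ is
continuous on $[0,T]$. Since $a$ is locally bounded, $\int\sigma(X_s)\,dB_s$ is
defined and continuous on $[0,T]$ as well. The drift integral in \eqref{e:sde}
therefore converges as $t\uparrow T$, and the equation holds at $T$. Any solution
on $[0,T]$ is determined by its restriction to $[0,T)$, so uniqueness and
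\eqref{e:pos} follow from Proposition \ref{p:sde}.

The measure $Q^y_{T-s}$ has mass $h(s,y)$. Hence \eqref{e:def} and
\eqref{e:markov} give
\[
Q(\theta_s^{-1}\Gamma\mid\cB_s)=\frac{Q^{X_s}_{T-s}(\Gamma)}{h(s,X_s)},
\qquad Q\text{-a.s.}
\]
This is the Markov property, and taking $\Gamma=[X_{t-s}\in\cdot\,]$ yields
\eqref{e:tf}.
\end{proof}

The result of \cite[Theorem 4.1]{CD} on strong solutions follows at once, again
without positivity of $h$.

\begin{corollary}
In the setting of Theorem \ref{t:main}, suppose that $b$ and $\sigma$ are locally
Lipschitz on $\intE$ and that $P^x(X_t\in\intE\text{ for all }t<T)=1$. Then
\eqref{e:sde} has a unique strong solution, and $X_T=z$.
\end{corollary}

\begin{proof}
We are not in the boundary case, and every solution has law $Q$. Before time $T$
its graph therefore stays in $U\cap([0,T)\times\intE)$. On compact subsets of
this set the coefficients of \eqref{e:sde} are Lipschitz in space, uniformly in
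time. The usual Gronwall estimate, stopped at the exits from such subsets, gives
pathwise uniqueness. Weak existence and pathwise uniqueness imply strong
existence, by the Yamada--Watanabe theorem \cite[Corollary 5.3.23]{KS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and
Potential Theory}, Academic Press, 1968.

\bibitem{CD} U.~\c{C}etin and A.~Danilova, \emph{Markov bridges: SDE
representation}, Stochastic Process. Appl., 126 (2016), pp.~651--679. Statements
are numbered as in arXiv:1402.0822.

\bibitem{CDbook} U.~\c{C}etin and A.~Danilova, \emph{Dynamic Markov Bridges and
Market Microstructure}, Springer, 2018.

\bibitem{CU} L.~Chaumont and G.~Uribe Bravo, \emph{Markovian bridges: weak
continuity and pathwise constructions}, Ann. Probab., 39 (2011), pp.~609--647.

\bibitem{CFY} P.~Cheridito, D.~Filipovi\'c and M.~Yor, \emph{Equivalent and
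absolutely continuous measure changes for jump-diffusion processes}, Ann. Appl.
Probab., 15 (2005), pp.~1713--1732.

\bibitem{DM} C.~Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential},
North-Holland, 1978.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes:
Characterization and Convergence}, Wiley, 1986.

\bibitem{FPY} P.~Fitzsimmons, J.~Pitman and M.~Yor, \emph{Markovian bridges:
construction, Palm interpretation, and splicing}, in Seminar on Stochastic
Processes 1992, Birkh\"auser, 1993, pp.~101--134.

\bibitem{Ish} K.~Ishitani, \emph{Stochastic differential equations for
conditioned diffusions and diffusion bridges: weak solutions in time-varying
domains}, arXiv:2612.31794, 2026.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, 2003.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
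Springer, 2002.

\bibitem{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev, \emph{Statistics of Random
Processes I}, 2nd ed., Springer, 2001.

\bibitem{McK} H.~P. McKean, \emph{Elementary solutions for certain parabolic
partial differential equations}, Trans. Amer. Math. Soc., 82 (1956),
pp.~519--548.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional
Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\appendix
\section{Standard results used in the proofs}

The facts below belong to the general theory, and none of them concerns bridges.
Those usually stated for paths in $\bbR^d$ hold with the same proofs for paths in
the closed set $\bfE$. We write $N=X-X_0-\int_0^\cdot b(X_s)\,ds$.

\medskip\noindent
\textbf{(F1) Extension} \cite[Theorem 1.3.5]{SV}. A consistent family of finite
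measures on the $\sigma$-algebras $\cB_s$, $s<t$, extends uniquely to a measure
on $C([0,t),\bfE)$. (A deterministic time change identifies $[0,t)$ with
$[0,\infty)$.)

\medskip\noindent
\textbf{(F2) Well-posed martingale problems.} Under Assumption \ref{a:mp}, the
map $y\mapsto P^y$ is Borel, and $X$ is a time-homogeneous strong Markov process
with respect to the usual augmentation of $(\cB_s)$; see \cite[Theorems 21.10 and
21.11]{Kal} and \cite[Theorem 4.4.2]{EK}.

Uniqueness also holds locally. Let $\rho$ be a $(\cB_s)$-stopping time bounded by
a constant smaller than $T$. Let $R$ be a law under which $X_0=y$ and
$N_{\cdot\wedge\rho}$ is a local martingale with covariation
$\int_0^{\cdot\wedge\rho}a(X_s)\,ds$. Then $R=P^y$ on $\cB_\rho$. Indeed,
continuing the path after $\rho$ with the law $P^{\rho,X_\rho}$ produces a
solution of the martingale problem; see \cite[Theorem 6.1.2]{SV} and
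\cite[Theorem III.2.40]{JS}.

\medskip\noindent
\textbf{(F3) Martingale problems and SDEs} \cite[Theorems 21.7 and 18.12]{Kal}.
Under $P^y$, $N$ is a continuous local martingale with covariation
$\int a(X_s)\,ds$. On any filtered probability space carrying a continuous
adapted process $X$, a continuous local martingale that starts at $0$ and has
this covariation equals $\int\sigma(X_s)\,dB_s$ for a Brownian motion $B$ on an
extension of the space.

\medskip\noindent
\textbf{(F4) Optional section} \cite[IV.84--86]{DM}. Under the usual conditions,
two optional processes on $[0,t]$ that agree a.s.\ at each stopping time
$\tau\le t$ are indistinguishable. In particular, an optional process $Z$ with
$Z_\tau=E[Z_t\mid\cF_\tau]$ for all such $\tau$ is indistinguishable from the
c\`adl\`ag version of $E[Z_t\mid\cF_s]$.

\medskip\noindent
\textbf{(F5) Girsanov's theorem} \cite[III.3.5 and III.3.11]{JS}. Let $Z\ge0$ be
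a c\`adl\`ag $P$-martingale on $[0,t]$ with $Z_0=1$, and let $P'=Z_t\cdot P$.
Then $\inf_{s\le t}Z_s>0$, $P'$-a.s. If $M$ is a continuous $P$-local martingale,
then $M-\int Z_-^{-1}\,d[M,Z]$ is a continuous $P'$-local martingale with the
same covariation as $M$.

\end{document}
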